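\documentclass{elsarticle}
\usepackage{amssymb, amsmath}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newdefinition{defn}[thm]{Definition}
\newdefinition{rmk}[thm]{Remark}
\newdefinition{exam}[thm]{Example}
\newproof{proof}{Proof}

\newcommand{\ord}{\operatorname{ord}}
\newcommand{\z}{{\mathbb Z}}
\newcommand{\q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\be}{\mathbf e}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\done}{\hfill $\square$}

\begin{document}

\begin{frontmatter}

\title{The first numbers locally represented by a positive ternary quadratic polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

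\begin{abstract}
A rational number is eligible for a positive quadratic polynomial if it is at least the minimum of the polynomial on integer vectors and is represented over the $p$-adic integers for every $p$. Chan and Ricci proved that the positive primitive ternary regular complete quadratic polynomials of a given conductor fall into finitely many equivalence classes. We prove that finiteness persists, for all conductors together, if the polynomial is only required to represent its first $Ct^22^t$ eligible numbers. Here $C$ is an absolute constant and $t$ is the number of primes dividing twice the discriminant. The base $2$ is optimal. The result follows from a uniform upper bound for the proportion of the first $k$ eligible numbers that are represented.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Let $f(\bx)$ be a quadratic polynomial in $\bx=(x_1,x_2,x_3)$ with rational coefficients, whose quadratic part $Q(\bx)$ is positive definite. If the equation
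\begin{equation}\label{basic}
f(\bx)=a
\end{equation}
has a solution over $\z$, then it has one over $\mathbb R$ and over every $\z_p$. When the converse holds for all rational $a$, the polynomial is {\em regular}. Regularity is thus an infinite list of requirements, one for each locally represented number. This paper asks how far down that list a polynomial can get before it fails.

Watson \cite{w1,w2} proved that the primitive regular positive definite ternary quadratic forms lie in finitely many classes, and Jagy, Kaplansky and Schiemann \cite{jks} listed the 913 candidates. Chan and Oh \cite{co} proved finiteness for primitive regular ternary triangular forms, of which there are exactly 49 by Kim and Oh \cite{ko}. Both finiteness results are contained in a theorem of Chan and Ricci. In their terminology, $f$ is {\em complete} if $f(\bx)=Q(\bx+\bv)$ with $\bv\in\q^3$, and the order of $\bv$ in $\q^3/\z^3$ is then its {\em conductor}. It is {\em primitive} if its values on $\z^3$ generate $\z$, and {\em positive} if these values are nonnegative. The polynomials {\em equivalent} to $f$ are the $f(\bx T+\bu)$ with $T\in \mathrm{GL}_3(\z)$ and $\bu\in\z^3$. Their theorem \cite[Theorem 1.2]{cr} says that, for each fixed conductor, the positive primitive ternary regular complete quadratic polynomials form finitely many equivalence classes.

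Later work has let the conductor vary within the family of polygonal forms. He and Kane \cite{hk} showed that no ternary $m$-gonal form is regular when $m$ is large. Kim \cite{kim} obtained the explicit bound $m\le 712$, and did so under the weaker assumption of {\em tight regularity}, in which the numbers $a$ below the minimum of $f$ on $\z^3$ are disregarded.

We will treat all ternary polynomials and assume much less than tight regularity. Let $m(f)$ be the minimum of $f$ on $\z^3$, and let $\nu$ be the positive generator of the group generated by the numbers $f(\bx)-m(f)$, $\bx\in\z^3$. The {\em normalization} of $f$ is $f^*=(f-m(f))/\nu$. Its Hessian matrix $H$ has integer entries, and we put
$$D=D(f)=\det H,\qquad t=t(f)=\omega(2D),$$
where $\omega(n)$ is the number of distinct primes dividing $n$. We refer to $D$ as the {\em discriminant} of $f$. A rational number $a$ is {\em eligible} for $f$ if $a\geq m(f)$ and \eqref{basic} is soluble over every $\z_p$. The eligible numbers lie in $m(f)+\nu\z$, and we list them in increasing order. A regular polynomial represents all of them. Our main result is the following.

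\begin{thm}\label{main}
There is an absolute constant $C\in\mathbb N$ such that only finitely many equivalence classes of positive primitive ternary complete quadratic polynomials $f$, of all conductors together, represent their first $Ct^22^t$ eligible numbers, where $t=t(f)$. Both $C$ and an upper bound for $D(f)$ on these classes are effectively computable.
\end{thm}

The length of this test depends neither on the conductor nor on the size of the discriminant. For example, it is an absolute constant when $D$ is a prime power. After enlarging $C$ (ineffectively) to dispose of finitely many classes, we see that {\em $f$ is tight regular if and only if it represents its first $Ct^22^t$ eligible numbers}. Since $t\le(1+o(1))\log D/\log\log D$, it also follows that every $f$ with $D$ large misses one of its first $D^{1/\log\log D}$ eligible numbers.

Theorem \ref{main} will be deduced from a quantitative statement. Let $R_f(k)$ be the number of the first $k$ eligible numbers which are represented by $f$ over $\z$.

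\begin{thm}\label{count}
For every ternary quadratic polynomial $f$ over $\q$ with positive definite quadratic part, and every $k\geq3$,
\begin{equation}\label{threeterms}
\frac{R_f(k)}{k}\ll \left(\frac{2^t}{k}\right)^{1/2}\log k+\left(\frac{\log\log k}{\log k}\right)^{1/2}+\left(\frac{9^tk}{D}\right)^{1/2}.
\end{equation}
The implied constant is absolute and effective.
\end{thm}

In particular, for each $\epsilon>0$,
\begin{equation}\label{window}
R_f(k)\ll_\epsilon k\left(\frac{\log\log k}{\log k}\right)^{1/2}\quad\text{whenever $k\ge3$ and } (2+\epsilon)^t\le k\le D^{1-\epsilon}.
\end{equation}
Examples \ref{middle} and \ref{upper} show that the bound in \eqref{window} is attained and that $D^{1-\epsilon}$ cannot be replaced by $D^{1+\epsilon}$. The next theorem shows that the base $2$ cannot be lowered, either in \eqref{window} or in Theorem \ref{main}.

\begin{thm}\label{sharp}
Let $f_M=x_1^2+Mx_2^2+Mx_3^2$ for $M\in\mathbb N$.
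\begin{enumerate}
\item[(a)] There is an absolute constant $c>0$ such that, for every $t\geq2$, infinitely many $f_M$ with $t(f_M)=t$ represent their first $\lfloor 2^{t-ct/\log t}\rfloor$ eligible numbers.
\item[(b)] Suppose that, for some $\delta>0$, no Dirichlet $L$-function vanishes in the half-plane $\operatorname{Re}s>1-\delta$. Then there is a $c'>0$ such that infinitely many $f_M$ represent their first $\lfloor D^{c'/\log\log D}\rfloor$ eligible numbers, where $D=D(f_M)$.
\end{enumerate}
\end{thm}

The hypothesis of (b), with $\delta=1/8$, is the main theorem of the recent preprint \cite{oa}; see also \cite{liu}. Nothing else in this paper depends on it.

Let $\kappa(t)$ be the least $k$ such that only finitely many of the classes with $t(f)=t$ represent their first $k$ eligible numbers. Theorems \ref{main} and \ref{sharp}(a) give
$$2^{t-O(t/\log t)}\le\kappa(t)\ll t^22^t,\qquad\text{and so}\qquad \lim_{t\to\infty}\kappa(t)^{1/t}=2.$$
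We have not determined the subexponential factor in $\kappa(t)$.

Our use of character sums and inert primes follows Earnest \cite{e}, Chan and Oh \cite{co}, and Chan and Ricci \cite{cr}. The Watson transformations of \cite{cr} play no role. In the range where the character sums are too short to estimate, we build eligible numbers from pairs of represented ones. This extends to arbitrary quadratic polynomials a pigeonhole argument for pseudosquares, which Pomerance and Shparlinski \cite{ps} attribute to Soundararajan.

For the forms $f_M$, our question is close to that of the least nontrivial quadratic residue modulo $M$. Soundararajan and Vargas \cite{sv} have given nearly optimal bounds for this residue in terms of $M$ and of $\omega(M)$. Theorem \ref{sharp} rests on lower bounds of the same kind, for which we claim no priority; proofs are included to keep the paper self-contained. The proof of (a) uses the parity checks of binary Goppa codes \cite{g}, in the weighted form studied by Bezzateev and Shekhunova \cite{bs}.

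Sections 2 and 3 collect the local, geometric and analytic facts that we need. Sections 4 and 5 give two lower bounds for the number of eligible numbers, to be used below and above the second minimum of $Q$ respectively. Theorems \ref{count} and \ref{main} are proved in Section 6. Section 7 contains the proof of Theorem \ref{sharp} and the examples, and Section 8 specializes Theorem \ref{main} to polygonal forms.

\section{Preliminaries}

Passing from $f$ to $f^*$, or to an equivalent polynomial, does not change $D$, $t$ or $R_f(k)$. A positive primitive complete polynomial $f$ can be recovered from $f^*$, since it is the only positive multiple of $f^*-\min_{\mathbb R^3}f^*$ whose values generate $\z$. It therefore suffices to prove Theorems \ref{main} and \ref{count} for {\em normalized} polynomials, that is, those with $f=f^*$.

Until the end of Section 6, $f$ is a normalized ternary polynomial. Its values on $\z^3$ are nonnegative integers which include $0$ and generate $\z$. Taking first and second differences shows that $H$ is integral and $2f\in\z[\bx]$. By continuity $f(\z_p^3)\subseteq\z_p$ for all $p$, so the eligible numbers are nonnegative integers. Implied constants are absolute and effective unless a subscript indicates otherwise.

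\begin{lem}\label{finite}
The normalized ternary polynomials of a given discriminant lie in finitely many equivalence classes.
\end{lem}
\begin{proof}
By reduction theory there are finitely many possibilities for $H$ up to a change of basis. After a translation, $f(\mathbf 0)=0$, so $f(\bx)=Q(\bx)+\sum b_ix_i$ with $b_i\in\frac12\z$. If $\be_1,\be_2,\be_3$ is the standard basis, then $f(\pm\be_i)\geq0$ gives $|b_i|\le Q(\be_i)$.
\done\end{proof}

The next two lemmas are variants of \cite[Lemma 2.3]{cr}.

\begin{lem}\label{two}
The set $f(\z_2^3)$ contains a residue class modulo $16$.
\end{lem}
\begin{proof}
As $f$ takes both even and odd values, $f(\bu+\be_i)-f(\bu)$ is odd for some $\bu\in\z^3$ and some $i$. Let $g(x)=2f(\bu+x\be_i)\in\z[x]$. Then
$$g'(0)+g'(1)=2(g(1)-g(0))\equiv4\pmod 8,$$
so $\ord_2g'(x_0)\le2$ for some $x_0\in\{0,1\}$. By Hensel's lemma, $g(\z_2)$ contains $g(x_0)+32\z_2$.
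\done\end{proof}

\begin{defn}
An odd prime $p$ is {\em deficient} if the map $\F_p^3\to\F_p$ induced by $f$ is not surjective.
\end{defn}

\begin{lem}\label{odd}
Let $p$ be an odd prime.
\begin{enumerate}
\item[(a)] If $p\nmid D$, then $f(\z_p^3)=\z_p$.
\item[(b)] If $p$ is not deficient, there is an integer $\gamma_p$ such that $f(\z_p^3)$ contains every $n\not\equiv\gamma_p \pmod p$.
\item[(c)] If $p$ is deficient, then $H$ has rank $1$ modulo $p$, and there are $\gamma_p\in\z$ and $\varepsilon_p\in\{\pm1\}$ such that $f(\z_p^3)$ contains every $n$ with $\leg{n-\gamma_p}{p}=\varepsilon_p$.
\item[(d)] At most one residue class modulo $p^2$ meets $f(\z_p^3)$ without being contained in it.
\end{enumerate}
\end{lem}
\begin{proof}
Let $g\in\z_p[\bx]$ have degree at most $2$. The zeros of its gradient in $\F_p^3$ form an affine subspace $\Sigma(g)$, possibly empty, on which $g$ is constant modulo $p$. If $\bu\in\z_p^3$ reduces to a point outside $\Sigma(g)$, then $g(\z_p^3)\supseteq g(\bu)+p\z_p$ by Hensel's lemma. Hence at most one class modulo $p$ meets $g(\z_p^3)$ without being contained in it. With $g=f$, this proves (b).

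Let $r$ be the rank of $H$ modulo $p$. An invertible affine substitution over $\F_p$ turns $f$ into
$$\sum_{i\le r}\alpha_ix_i^2+\sum_{i>r}\beta_ix_i+\gamma,\qquad \alpha_i\neq0.$$
A nondegenerate ternary form over $\F_p$ takes every value, including $0$, at a nonzero vector. So if $r=3$, every residue is attained outside $\Sigma(f)$, and (a) follows. If $p$ is deficient, then all $\beta_i$ vanish and $r\le1$, because a nondegenerate binary form over $\F_p$ is surjective. Since $f$ is not constant modulo $p$, we have $r=1$. This gives (c) with $\gamma_p\equiv\gamma$ and $\varepsilon_p=\leg{\alpha_1}{p}$.

For (d), we need only consider the values of $f$ at points which reduce into $\Sigma(f)$. If there are such points, an invertible affine substitution over $\z_p$ lets us assume that they are the points $(py_1,\ldots,py_r,y_{r+1},\ldots,y_3)$ with $\by\in\z_p^3$. There $f$ equals $f(\mathbf 0)+pg(\by)$ for some $g\in\z_p[\by]$ of degree at most $2$, and we apply the first paragraph to $g$.
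\done\end{proof}

From now on we take $Q$ to be Minkowski reduced, and write $\mu_i=Q(\be_i)$. Then $\frac12\le\mu_1\le\mu_2\le\mu_3$ and $Q(\bx)\gg\sum\mu_ix_i^2$; see \cite[Chapter 12]{ca}. Let $d$ be the determinant of the upper left $2\times2$ block of $H$, and let $P$ be the product of the deficient primes. Lemma \ref{odd}(c) and Hadamard's inequality give
\begin{equation}\label{minors}
P\mid D,\qquad P\mid d,\qquad 1\le d\le4\mu_1\mu_2,\qquad D\le8\mu_1\mu_2\mu_3.
\end{equation}
For $X\ge0$, put $S(X)=\{\bx\in\z^3:f(\bx)\le X\}$.

\begin{lem}\label{box}
For $i=1,2,3$, the coordinate $x_i$ takes $O(1+\sqrt{X/\mu_i})$ values on $S(X)$.
\end{lem}
\begin{proof}
Let $\bu,\bw\in S(X)$ be congruent modulo $2$. Since $f\geq0$ on $\z^3$,
$$2X\geq f(\bu)+f(\bw)=2f\!\left(\frac{\bu+\bw}2\right)+2Q\!\left(\frac{\bu-\bw}2\right)\gg\mu_i(u_i-w_i)^2.$$
Now sum over the eight classes modulo $2$.
\done\end{proof}

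\section{Some Analytic Lemmas}

We use the fundamental lemma of sieve theory in the following form.

\begin{lem}\label{sieve}
There are absolute constants $\theta\in(0,\frac14)$ and $N_0$ with the following property. Let $I$ be a set of $N\geq N_0$ consecutive integers. For each prime $p\le N^\theta$, let $E_p$ be a union of $e_p$ residue classes modulo $p^2$, where $0\le e_p\le2p-2$. Then the number of elements of $I$ lying in no $E_p$ is
$$\asymp N\prod_{p\le N^\theta}\left(1-\frac{e_p}{p^2}\right).$$
\end{lem}
\begin{proof}
Let $V$ be the product; then $V\gg(\log N)^{-2}$. For squarefree $m$ composed of primes $p\le N^\theta$, the number of elements of $I$ in $\bigcap_{p\mid m}E_p$ is $N\prod_{p\mid m}e_pp^{-2}+O(m^2)$. The densities $e_pp^{-2}$ satisfy the sieve condition of dimension $2$ with an absolute constant. The upper and lower weights of \cite[Fundamental Lemma 6.3]{ik}, of level $N^{1/4}$, show that the required number is
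$$\left(1+O(e^{-1/(4\theta)})\right)NV+O(N^{3/4}).$$
It remains to take $\theta$ small and $N_0$ large.
\done\end{proof}

\begin{lem}\label{burgess}
Let $q>1$ be odd and squarefree, and let $b,h$ be integers with $\gcd(h,q)=1$. Then, for every positive integer $J$,
$$\sum_{0\le j<J}\leg{b+hj}{q}\ll J^{1/2}q^{1/5}.$$
\end{lem}
\begin{proof}
Up to sign, this is the sum of a nonprincipal character modulo $q$ over $J$ consecutive integers. Burgess' bound \cite[Theorem 2]{b} for such a sum is $O_\epsilon(J^{1/2}q^{3/16+\epsilon})$.
\done\end{proof}

\begin{lem}\label{inert}
Let $w\geq z\geq3$, and let $d\le z^5$ be a positive integer. Then
$$\prod_{\substack{z<p\le w\\ \leg{-d}{p}=-1}}\left(1-\frac{p-1}{p^2}\right)\ll\left(\frac{\log z}{\log w}\right)^{1/2}.$$
\end{lem}
\begin{proof}
Let $\chi$ be the primitive character of $\q(\sqrt{-d})$, whose conductor is at most $4d$. We use the classical one-sided bound $-\frac{L'}{L}(\sigma,\chi)\le c_0\log(4d)$ for $1<\sigma\le2$, with $c_0$ absolute \cite[Chapter 14]{d}, and the elementary estimate
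$$\log L\!\left(1+\frac1{\log y},\chi\right)=\sum_{p\le y}\frac{\chi(p)}p+O(1)\qquad(y\geq3).$$
Integrating the first from $1+1/\log w$ to $1+1/\log z$, we obtain
$$\sum_{z<p\le w}\frac{\chi(p)}p\le c_0\frac{\log 4d}{\log z}+O(1)\le O(1).$$
At most four primes above $z$ divide $d$. By Mertens' theorem, the sum of $1/p$ over the primes in the statement is therefore at least $\frac12\log(\log w/\log z)-O(1)$. The lemma follows.
\done\end{proof}

\section{Counting Eligible Numbers I}

In this section and the next, $k\geq3$ is an integer and $X$ is the $k$-th eligible number. Thus $X\geq k-1$, the interval $[0,X]$ contains exactly $k$ eligible numbers, and $R_f(k)$ is the number of distinct values of $f$ on $S(X)$.

We first show that many points of $S(X)$ on one line force many more eligible numbers. No relation between $X$ and the coefficients of $f$ is needed.

\begin{prop}\label{line}
For every $\bu\in\z^3$, the number of integers $x$ with $f(\bu+x\be_1)\le X$ is $O(2^{t/2}k^{1/2}\log k)$.
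\end{prop}
\begin{proof}
Write $g(x)=f(\bu+x\be_1)=\mu_1(x-\xi)^2+\eta$ with $\xi,\eta\in\q$. We bound the number $N$ of integers $x>\xi$ with $g(x)\le X$; those with $x<\xi$ are handled by replacing $x$ with $-x$. After translating $x$ by an integer, we have $\xi=-b/a$ with $0<b\le a$ and $\gcd(a,b)=1$. Then
$$g(x)=\mu_1a^{-2}(ax+b)^2+\eta,$$
and the integers in question are $0,1,\ldots,N-1$. Their images under $g$ are distinct eligible numbers, so $N\le k$. We may assume that $N$ is larger than any given absolute constant and that $N\geq2^{t/2}$. In particular $t\ll\log N$.

Put $y_i=ai+b$. Let $\mathcal I$ be the set of $i\in\{0,\ldots,N-1\}$ such that $y_i$ is prime to $2D$ and has no prime factor $p\le N^\theta$. For each prime $p$, the $i$ with $p\mid y_i$ form at most one class modulo $p$. By Lemma \ref{sieve}, there are $\gg N/\log N$ indices $i$ for which $y_i$ has no prime factor $p\le N^\theta$. The larger prime factors of $2D$ remove at most $t(N^{1-\theta}+1)$ of these. Hence $|\mathcal I|\gg N/\log N$.

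For $i,j\in\mathcal I$, write $i\sim j$ if
$$i\equiv j\pmod 8\qquad\text{and}\qquad\leg{y_i}p=\leg{y_j}p\ \text{ for all odd } p\mid D.$$
This equivalence relation has at most $2^{t+2}$ classes. By the Cauchy--Schwarz inequality,
\begin{equation}\label{pairs}
|\{(i,j)\in\mathcal I^2:i\sim j\}|\gg\frac{N^2}{2^t(\log N)^2}.
\end{equation}
To each such pair we attach the number
$$n_{ij}=\mu_1a^{-2}y_iy_j+\eta=g\!\left(\frac{i+j}2\right)-\mu_1\left(\frac{i-j}2\right)^2.$$
The first expression shows that $n_{ij}$ lies between $g(i)$ and $g(j)$, hence in $[0,X]$. The second shows that it is an integer, because $2\mu_1\in\z$ and $8\mid i-j$.

We claim that $n_{ij}$ is eligible. By Lemma \ref{odd}(a), it is enough to find, for each $p\mid2D$, an $x\in\z_p$ with $(ax+b)^2=y_iy_j$; for then $g(x)=n_{ij}$. If $p\nmid2a$, this is possible because $y_iy_j$ is a square in $\z_p$ and $a$ is a unit. If $p\mid2a$, put $h=(j-i)/(8y_i)\in\z_p$, so that $y_j=y_i(1+8ah)$. Hensel's lemma gives a $w\in\z_p$ with $w+2aw^2=h$. For $x=i+4wy_i$ we then have
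$$(ax+b)^2=y_i^2(1+4aw)^2=y_i^2(1+8ah)=y_iy_j.$$
This proves the claim.

Next we show that a given value of $n_{ij}$, or equivalently of $y_iy_j$, comes from $O(1)$ pairs. Suppose that $a\geq2N$. From
$$\frac{y_iy_j-b^2}{a}=aij+b(i+j)$$
we recover $i+j$ modulo $a$, hence $i+j$ itself, and then $ij$. So there are at most two pairs. If $a<2N$, then $y_iy_j<4N^4$, while all its prime factors exceed $N^\theta$. It therefore has $O(1)$ divisors, and the divisor $y_i$ determines the pair.

By \eqref{pairs}, we conclude that $k\gg N^22^{-t}(\log N)^{-2}$. Since $N\le k$, the proposition follows.
\done\end{proof}

\section{Counting Eligible Numbers II}

Throughout this section we assume that
\begin{equation}\label{standing}
k\geq k_0,\qquad 2^t\le k,\qquad X>\mu_2,
\end{equation}
where $k_0$ is a sufficiently large absolute constant. By \eqref{minors}, $P\le d\le4X^2$, so Lemma \ref{burgess} gives a power saving for sums of length $X$ to any modulus $q>1$ dividing $P$.

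We treat the small primes separately. Put
$$z=\frac{\log X}{100},\qquad W=16\prod_{2<p\le z}p^2.$$
The product of the primes up to $z$ is at most $4^z$, so $W\ll X^{3/100}$. For an odd prime $p$, let $A_p$ be the number of classes modulo $p^2$ which meet $f(\z_p^3)$, and $B_p$ the number which are contained in it. By Lemma \ref{odd},
\begin{equation}\label{Bp}
B_p\geq\begin{cases}p^2&\text{if } p\nmid D,\\ p(p-1)&\text{if } p\nmid P,\\ p(p-1)/2&\text{in all cases,}\end{cases}
\end{equation}
and $A_p\le B_p+1$. As $\sum_p1/B_p\ll1$, this implies
\begin{equation}\label{beta}
\prod_{2<p\le z}\frac{A_p}{p^2}\ll\beta,\qquad\text{where }\ \beta:=\prod_{2<p\le z}\frac{B_p}{p^2}.
\end{equation}
Let $P_1$ be the product of the deficient primes exceeding $z$, and let $s=\omega(P_1)$.

\begin{prop}\label{density}
Under the assumptions \eqref{standing}, we have $k\gg2^{-s}\beta X$. Consequently,
\begin{equation}\label{Xbound}
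X\ll2^{\omega(P)}k\log(2t).
\end{equation}
\end{prop}
\begin{proof}
Let $\mathcal T$ be the set of primes $p>z$ dividing $D$. Since $t\le\log_2(X+1)\le200z$ and $z$ is large, Mertens' theorem gives
\begin{equation}\label{half}
\sum_{p\in\mathcal T}\frac1p\le\sum_{z<p\le z\log z}\frac1p+\frac{t}{z\log z}\le\frac12.
\end{equation}
With the notation of Lemma \ref{odd}, choose an integer $\gamma$ congruent to $\gamma_p$ modulo $p$ for all $p\in\mathcal T$, and set
$$\rho(n)=\prod_{p\mid P_1}\frac12\left(1+\varepsilon_p\leg{n-\gamma}p\right)=2^{-s}\sum_{q\mid P_1}\varepsilon_q\leg{n-\gamma}q,$$
where $\varepsilon_q=\prod_{p\mid q}\varepsilon_p$. Note that $0\le\rho(n)\le1$.

By Lemma \ref{two} and the Chinese Remainder Theorem, there are at least $\beta W/16$ classes modulo $W$ whose members are all represented over $\z_p$ for every $p\le z$. Fix one of them, and let $\mathcal A$ be its intersection with $[0,X]$. We apply Lemma \ref{burgess} to the terms with $q>1$. Since $q\le4X^2$, this gives
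$$\sum_{n\in\mathcal A}\rho(n)=\frac{X}{2^sW}+O(X^{9/10}).$$
In the same way, for $p\in\mathcal T$,
$$\sum_{\substack{n\in\mathcal A\\ p\mid n-\gamma}}\rho(n)=\frac{X}{2^sWp}+O(X^{9/10});$$
here the terms with $p\mid q$ vanish, and in the others $Wp$ is prime to $q$. Let $\mathcal A'$ be the set of $n\in\mathcal A$ for which $n-\gamma$ is divisible by no prime in $\mathcal T$. By \eqref{half},
$$\sum_{n\in\mathcal A'}\rho(n)\geq\frac{X}{2^{s+1}W}-O(X^{9/10}\log X).$$
The divisor bound gives $2^s\ll d^{1/100}\ll X^{1/50}$, so $2^sW\ll X^{1/20}$. The right hand side is therefore $\gg X/(2^sW)$.

Every $n\in\mathcal A'$ with $\rho(n)>0$ is eligible, by Lemma \ref{odd}(a)--(c). Summing over the classes modulo $W$, we obtain $k\gg2^{-s}\beta X$. Finally, \eqref{Bp} yields
$$2^{-s}\beta\geq2^{-\omega(P)}\prod_{p\mid D}\left(1-\frac1p\right)\gg\frac{2^{-\omega(P)}}{\log(2t)},$$
as one sees by comparing with the product over the first $t$ primes. This proves \eqref{Xbound}.
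\done\end{proof}

\begin{prop}\label{plane}
Assume \eqref{standing}, and suppose that $X\le\mu_3$. Then
$$R_f(k)\ll k\left(\frac{\log\log k}{\log k}\right)^{1/2}.$$
\end{prop}
\begin{proof}
Suppose first that $d>(\log X)^4$. By Lemma \ref{box} and \eqref{minors},
$$R_f(k)\le|S(X)|\ll\frac{X}{\sqrt{\mu_1\mu_2}}\ll\frac X{\sqrt d}.$$
As $P\mid d$, we have $2^{\omega(P)}\ll d^{1/4}$. So \eqref{Xbound} gives
$$R_f(k)\ll\frac{k\log(2t)}{d^{1/4}}\ll\frac{k\log\log k}{\log k},$$
which is more than we need.

Now suppose that $d\le(\log X)^4$. Then $d\le z^5$, so $s\le4$, and $\beta X\ll k$ by Proposition \ref{density}. By Lemma \ref{box}, $x_3$ takes $O(1)$ values on $S(X)$. Fix one of them, and let $\mathcal V$ be the set of integers in $[0,X]$ represented by the resulting polynomial in $\by=(x_1,x_2)$. Completing the square writes this polynomial as $Q_0(\by+\bw)+\eta$. Here $Q_0(\by)=Q(x_1,x_2,0)$ is a binary form of discriminant $-d$, and $\bw$ and $\eta$ are rational and integral at all primes not dividing $2d$.

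Let $p$ be an odd prime with $\leg{-d}p=-1$. Then $Q_0$ is anisotropic modulo $p$, so $\ord_p(n-\eta)\neq1$ for every $n\in\mathcal V$. Thus $\mathcal V$ avoids $p-1$ classes modulo $p^2$.

By \eqref{beta}, $\mathcal V$ meets $O(\beta W)$ classes modulo $W$. Write the elements of $\mathcal V$ in one such class as $b+Wj$, where $0\le b<W$ and $0\le j<N:=\lfloor X/W\rfloor+1$. For each prime $p>z$ with $\leg{-d}p=-1$, the index $j$ avoids $p-1$ classes modulo $p^2$. By Lemmas \ref{sieve} and \ref{inert}, the number of possible $j$ is
$$\ll N\left(\frac{\log z}{\log N}\right)^{1/2}\ll\frac XW\left(\frac{\log\log X}{\log X}\right)^{1/2}.$$
Hence $|\mathcal V|\ll\beta X(\log\log X/\log X)^{1/2}$. Since $\beta X\ll k$ and $X\geq k-1$, the proposition follows.
\done\end{proof}

\section{Bounding the Discriminant}

\noindent{\sc Proof of Theorem \ref{count}.}
If $k<k_0$ or $k<2^t$, the right hand side of \eqref{threeterms} is $\gg1$ and there is nothing to prove. So let $k\geq\max\{k_0,2^t\}$, and let $X$ be the $k$-th eligible number.

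If $X\le\mu_2$, then by Lemma \ref{box} the set $S(X)$ lies on $O(1)$ lines parallel to $\be_1$. Proposition \ref{line} gives $R_f(k)\ll2^{t/2}k^{1/2}\log k$.

If $\mu_2<X\le\mu_3$, then Proposition \ref{plane} applies.

If $X>\mu_3$, then Lemma \ref{box}, \eqref{minors} and \eqref{Xbound} give
$$R_f(k)\le|S(X)|\ll\frac{X^{3/2}}{\sqrt{\mu_1\mu_2\mu_3}}\ll\frac{(2^tk\log(2t))^{3/2}}{\sqrt D}\ll\frac{3^tk^{3/2}}{\sqrt D},$$
because $2^{3/2}<3$. The three cases account for the three terms of \eqref{threeterms}.
\done

\medskip

\noindent{\sc Proof of Theorem \ref{main}.}
Let $A$ be the implied constant in \eqref{threeterms}, and let $k=Ct^22^t$. Then $k\geq C$ and $\log k\le\log C+3t$, so the first term on the right of \eqref{threeterms} is at most $(\log C+3)/\sqrt C$. We can therefore fix $C$, independently of $t$, so that each of the first two terms is at most $1/(3A)$.

If $R_f(k)=k$, the third term must be at least $1/(3A)$. Since $2D$ has $t$ distinct prime factors, we get
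$$\tfrac12\,t!\le D\le9A^2C\,t^2\,18^t.$$
This bounds $t$, and then $D$, by effective absolute constants. Lemma \ref{finite} completes the proof.
\done

\section{Sharpness of the Bounds}

The form $f_M=x_1^2+Mx_2^2+Mx_3^2$ is primitive, complete and normalized, and $D(f_M)=8M^2$. Every number eligible for $f_M$ is a square modulo $M$. Suppose that
\begin{equation}\label{nosquare}
\text{no nonsquare positive integer $n\le Y$ is a square modulo $M$.}
\end{equation}
Then the eligible numbers in $[0,Y]$ are exactly the perfect squares, so $f_M$ represents its first $\lfloor\sqrt Y\rfloor+1$ eligible numbers.

\medskip

\noindent{\sc Proof of Theorem \ref{sharp}.}
(a) For bounded $t$ the assertion becomes trivial on enlarging $c$, so we assume that $r=t-1$ is large. Fix an irreducible $G\in\F_2[T]$ of degree $r$. List the other irreducible polynomials as $F_1,F_2,\ldots$ in order of nondecreasing degree, and let $\ell_1<\ell_2<\cdots$ be the primes. There are at least $2^m/(2m)$ irreducible polynomials of degree $m$, and $j\ll\ell_j/\log\ell_j$ by Chebyshev's estimate. Hence
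$$\deg F_j\le\log_2\ell_j+O(1).$$

For squarefree $n$, put $\Phi_n=\prod_{\ell_j\mid n}F_j$. If $n\le4^r$, then $\omega(n)\ll r/\log r$, and so $\deg\Phi_n\le\log_2n+O(r/\log r)$. Thus there is an absolute constant $c_1>0$ such that
$$\deg\Phi_n\le2r\qquad\text{for all squarefree }\ n\le Y:=4^{r-c_1r/\log r}.$$
Let $\varphi(n)$ be the image of the logarithmic derivative $\Phi_n'/\Phi_n$ in the field $\F_2[T]/(G)$. Then $\varphi(n)=\sum_{\ell\mid n}\varphi(\ell)$, the sum being over primes.

We claim that $\varphi(n)\neq0$ when $n$ is squarefree and $1<n\le Y$. As $\Phi_n$ is squarefree and nonconstant, $\Phi_n'\neq0$. Only even powers of $T$ occur in $\Phi_n'$, so it is a square in $\F_2[T]$. If $G$ divided $\Phi_n'$, then $G^2$ would divide it too. This is impossible because $\deg\Phi_n'<2r$.

Identify the additive group of $\F_2[T]/(G)$ with $\F_2^r$, and write $\varphi=(\varphi_1,\ldots,\varphi_r)$. By quadratic reciprocity and Dirichlet's theorem, there are infinitely many choices of distinct odd primes $p_1,\ldots,p_r>Y$ with
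$$\leg{\ell}{p_i}=(-1)^{\varphi_i(\ell)}\qquad\text{for all primes }\ell\le Y\text{ and all } i.$$
Put $M=p_1\cdots p_r$, so that $t(f_M)=t$. By the claim, applied to the squarefree part, every nonsquare $n\le Y$ is a nonresidue modulo some $p_i$. Thus \eqref{nosquare} holds, and $\sqrt Y\geq2^{t-ct/\log t}$ for a suitable $c$.

(b) We may assume $\delta\le\frac12$. Under the hypothesis, the explicit formula \cite[Chapter 19]{d} gives
$$\sum_{p\le w}\chi(p)\log p\ll_\delta w^{1-\delta}(\log qw)^2$$
for every nonprincipal character $\chi$ modulo $q$. Let $Y$ be large and $w=(\log Y)^{3/\delta}$. Together with the prime number theorem, this shows that for each squarefree $m$ with $1<m\le Y$, at least one third of the primes in $(w,2w]$ satisfy $\leg mp=-1$.

Choose $r=\lceil40\log Y\rceil$ primes $p_1,\ldots,p_r$ from $(w,2w]$, independently and uniformly at random. By Hoeffding's inequality, the probability that $\leg m{p_i}=-1$ for fewer than $r/6$ indices $i$ is at most $e^{-r/18}\le Y^{-2}$. So there is a choice for which every $m$ as above has at least $r/6$ such indices. Put $M=p_1\cdots p_r$.

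Suppose that $mu^2\le Y$ is a square modulo $M$, where $m>1$ is squarefree and $u\geq1$. If $\leg mp=-1$ and $p^e\mid M$, the congruence $x^2\equiv mu^2\pmod{p^e}$ forces $p^e\mid u^2$. Hence $u^2\geq w^{r/6}>Y$, a contradiction. So \eqref{nosquare} holds. As $Y\to\infty$ we have $D=8M^2\to\infty$ and $\log D\ll_\delta\log Y\log\log Y$. Therefore $\log Y\gg_\delta\log D/\log\log D$.
\done

\medskip

In the next two examples we use Landau's theorem that the number of sums of two squares in $[0,X]$ is $\asymp X/\sqrt{\log X}$.

\begin{exam}\label{middle}
The bound in \eqref{window} is attained. Let $X$ be large, and let $U$ be the product of the primes $p\equiv3\pmod4$ with $p\le\frac14\log X$, so that $U^2\le X$. Choose $e$ with $2^e>e^X$, where the base on the right is Euler's number, and put
$$f=x_1^2+x_2^2+2^eU^2x_3^2.$$
Let $k$ be the number of eligible numbers in $[0,X]$. An eligible $n$ has $\ord_pn\neq1$ for all $p\mid U$, so
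$$k\ll X\prod_{p\mid U}\left(1-\frac{p-1}{p^2}\right)\ll\frac X{\sqrt{\log\log X}}.$$
On the other hand, $k\geq R_f(k)\gg X/\sqrt{\log X}$. Hence $R_f(k)\gg k(\log\log k/\log k)^{1/2}$. Here $t=o(\log k)$ and $\log k=o(\log D)$, so $k$ lies in the range of \eqref{window} for any fixed $\epsilon<1$.
\end{exam}

\begin{exam}\label{upper}
The range in \eqref{window} cannot be extended to $D^{1+\epsilon}$. Let $M$ be a large power of $2$ and $f=x_1^2+x_2^2+Mx_3^2$, so that $D=8M$ and $t=1$. Put $X=\lceil4M\log M\rceil$ and $J=\lfloor\sqrt{\log M}\rfloor$. For $1\le i\le J$, let $\mathcal S_i$ be the set of $n\le X$ such that $n-Mi^2$ is a sum of two squares. Then $|\mathcal S_i|\asymp X/J$.

If $i>j$, the set $\mathcal S_i\cap\mathcal S_j$ avoids $2p-2$ classes modulo $p^2$ for every prime $p\equiv3\pmod4$ not dividing $i^2-j^2$. By Lemma \ref{sieve},
$$|\mathcal S_i\cap\mathcal S_j|\ll\frac X{J^2}\,\psi(i-j)\psi(i+j),\qquad\text{where }\ \psi(n)=\prod_{p\mid n}\left(1-\frac1p\right)^{-2}.$$
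Since $\psi$ has bounded mean value, $\sum_{i,j}|\mathcal S_i\cap\mathcal S_j|\ll X$, while $\sum_i|\mathcal S_i|\gg X$. The Cauchy--Schwarz inequality gives $|\bigcup_i\mathcal S_i|\gg X$. So $R_f(k)\gg k$ for $k=X+1\asymp D\log D$.
\end{exam}

\begin{rmk}
In two variables, and in four or more, no test whose length depends only on $t$ leaves just finitely many classes.

Given $Y$, there are infinitely many primes $q\equiv3\pmod8$ such that all primes up to $Y$ are inert in $\q(\sqrt{-q})$. The form $x_1^2+x_1x_2+\frac{q+1}4x_2^2$ has $t=2$, and its eligible numbers up to $Y$ are the squares, which it represents.

For $n\geq4$ and $j\ge0$, the form $x_1^2+x_2^2+x_3^2+2^{2j+3}(x_4^2+\cdots+x_n^2)$ has $t=1$. A positive integer $4^a(8b+7)<2^{2j+3}$ has $a\le j$, and so is not represented over $\z_2$. By the three squares theorem, the form represents all its eligible numbers below $2^{2j+3}$.
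\end{rmk}

\section{Polygonal Forms}

For $m\geq3$ and positive integers $a_1,a_2,a_3$ with greatest common divisor $1$, consider the ternary $m$-gonal form
$$\Delta_m(a_1,a_2,a_3)=\sum_{i=1}^3a_i\,\frac{(m-2)x_i^2-(m-4)x_i}2.$$
Its values are nonnegative integers which include $0,a_1,a_2,a_3$, so it is normalized. Its discriminant is $(m-2)^3a_1a_2a_3$. The bound on $D$ proved in Section 6 therefore bounds all four parameters at once. This gives the following strengthening of the finiteness statements for polygonal forms in \cite{cr} and \cite{hk}.

\begin{cor}
Let $C$ be the constant of Theorem \ref{main}. For all but finitely many quadruples $(m,a_1,a_2,a_3)$ as above, $\Delta_m(a_1,a_2,a_3)$ fails to represent one of the first $Ct^22^t$ nonnegative integers that it represents locally, where $t=\omega(2(m-2)a_1a_2a_3)$.
\end{cor}

\begin{thebibliography}{99}

\bibitem{bs} S. V. Bezzateev and N. A. Shekhunova, Binary generalized $(L,G)$ codes that are perfect in a weighted Hamming metric, Problems Inform. Transmission 48 (2012), 239--242.

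\bibitem{b} D. A. Burgess, On character sums and $L$-series II, Proc. London Math. Soc. (3) 13 (1963), 524--536.

\bibitem{ca} J. W. S. Cassels, Rational Quadratic Forms, Academic Press, 1978.

\bibitem{co} W. K. Chan and B.-K. Oh, Representations of integral quadratic polynomials, Contemp. Math. 587 (2013), 31--46.

\bibitem{cr} W. K. Chan and J. Ricci, The representation of integers by positive ternary quadratic polynomials, J. Number Theory 156 (2015), 75--94; arXiv:1505.00281.

\bibitem{d} H. Davenport, Multiplicative Number Theory, third edition, Springer, 2000.

\bibitem{e} A. G. Earnest, The representation of binary quadratic forms by positive definite quaternary quadratic forms, Trans. Amer. Math. Soc. 345 (1994), 853--863.

\bibitem{g} V. D. Goppa, A new class of linear correcting codes, Probl. Peredachi Inf. 6 (1970), no. 3, 24--30.

\bibitem{hk} Z. He and B. Kane, Regular ternary polygonal forms, arXiv:1905.01423.

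\bibitem{ik} H. Iwaniec and E. Kowalski, Analytic Number Theory, Amer. Math. Soc., 2004.

\bibitem{jks} W. C. Jagy, I. Kaplansky and A. Schiemann, There are 913 regular ternary forms, Mathematika 44 (1997), 332--341.

\bibitem{kim} M. Kim, Regular ternary sums of generalized polygonal numbers, arXiv:2604.10901.

\bibitem{ko} M. Kim and B.-K. Oh, Regular ternary triangular forms, arXiv:1903.03392.

\bibitem{liu} B. Liu, Improved zero-free half-planes for the quasi-Riemann hypothesis, arXiv:2610.12234.

\bibitem{oa} OpenAI, The Quasi-Riemann Hypothesis: A Zero-Free Half-Plane $\Re s>7/8$, preprint, September 2026, github.com/openai/math.

\bibitem{ps} C. Pomerance and I. E. Shparlinski, On pseudosquares and pseudopowers, arXiv:0712.1081.

\bibitem{sv} K. Soundararajan and J. C. C. Vargas, The least quadratic residue and integers represented by quadratic forms, arXiv:2607.29566.

\bibitem{w1} G. L. Watson, Some problems in the theory of numbers, Ph.D. thesis, University of London, 1953.

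\bibitem{w2} G. L. Watson, The representation of integers by positive ternary quadratic forms, Mathematika 1 (1954), 104--110.

\end{thebibliography}

\end{document}
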